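\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathcal P}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{\bf A short proof of Birman's conjecture\\ for singular braids on closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $B_n(M)$ and $SB_n(M)$ be the braid group and the singular braid monoid of a closed oriented
surface $M$ of positive genus. We give a short proof of Paris's theorem that the desingularization
map $\eta: SB_n(M) \to \Z[B_n(M)]$ is injective. We show that $\eta$ detects left divisibility by a
singular crossing, so that the singular points can be cancelled one at a time.
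\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $M$ be an oriented surface, and fix a set $\PP=\{P_1,\dots,P_n\}$ of $n$ interior points of $M$.
A {\it singular braid} consists of $n$ smooth paths in $M\times[0,1]$, its {\it strings}, subject to
the following conditions:

\smallskip
$\bullet$ at time $s$, each string lies in $M\times\{s\}$;

\smallskip
$\bullet$ the strings join the $n$ points of $\PP\times\{0\}$ to the $n$ points of $\PP\times\{1\}$;

\smallskip
$\bullet$ the strings are disjoint, except at finitely many {\it singular points}, where exactly two
of them meet, with distinct tangents.

\smallskip\noindent
The number of singular points is the {\it order} of the singular braid. Taken up to isotopy and
multiplied by concatenation, singular braids form the {\it singular braid monoid} $SB_n(M)$. Those of
order $0$ form the {\it braid group} $B_n(M)$.

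A singular point can be resolved into a positive crossing or into a negative one. Replacing every
singular point by its positive resolution minus its negative resolution, and expanding, we obtain a
multiplicative homomorphism $\eta: SB_n(M)\to\Z[B_n(M)]$ which is the identity on $B_n(M)$. This is
the {\it desingularization map}, which underlies the theory of Vassiliev invariants of braids on $M$
(see \cite{GmP}).

Birman \cite{Bir2} conjectured that $\eta$ is injective for braids in the plane. After partial results
for at most three singular points \cite{Zhu} and for three strings \cite{Jar}, \cite{DG}, the
conjecture was proved by Paris \cite{Par1}. Its analogues hold for dihedral Artin groups \cite{Eas}
and for right-angled Artin groups \cite{GoP}. In \cite{Par2}, Paris extended his method to closed
surfaces and obtained the theorem below, of which we give a new proof.

\begin{thm}[Paris \cite{Par2}]\label{main}
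For every closed oriented surface $M$ of genus $g\ge1$ and every $n\ge 1$, the map
$\eta: SB_n(M)\to\Z[B_n(M)]$ is injective.
\end{thm}

In what follows $M$ is as in the theorem. We assume $n\ge2$, since a single string has no singular
point.

The only earlier proof that we know of is that of \cite{Par2}. It writes $SB_n(M)$ as a semidirect
product of a graph monoid with $B_n(M)$, using a presentation of $SB_n(M)$ and Bellingeri's theorem on
centralizers \cite{Bel}. It then expands the image under $\eta$ as a sum over subwords, and sorts the
terms by means of a subgroup $K_n(M)$, which has to be described as an iterated semidirect product of
free groups of infinite rank. The comparison of these terms relies on a Magnus-type expansion and on
a result about automorphisms of free groups, both from \cite{Par1}.

None of these ingredients is used here. To a disk $D\subset M$ containing two points of $\PP$ we
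attach a full twist $t_D$ and a singular braid $\delta_D$ of order $1$, with $\eta(\delta_D)=t_D-1$.
The key point is that $\delta_D$ divides a singular braid $\gamma$ on the left as soon as $t_D-1$
divides $\eta(\gamma)$ on the left. To prove this, we look only at the first factor $\delta_E$ of
$\gamma$. This leads to an equation $(t_E-1)x=(t_D-1)y$, which is governed by the subgroup generated
by the two elements $t_D$ and $t_E$. Unless $\delta_D=\delta_E$, this subgroup is free or free
abelian of rank $2$, and the equation is solved at once.

Several of the ideas we use are borrowed. The elements $\delta_D$ and $t_D$ are those considered in
\cite{Par1} and \cite{Par2}. The geometric treatment of their commutation goes back to Fenn, Rolfsen
and Zhu \cite{FRZ} (see also \cite{Bel} and \cite{Ore}). The ping-pong argument for two Dehn twists,
which we reproduce, is due to Ishida \cite{Ish} and Hamidi-Tehrani \cite{HT}. Apart from basic facts on
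braids and curves, the only result that we quote is a textbook inequality for intersection numbers
(Lemma \ref{curves}).

Section 2 describes the subgroup generated by two full twists, and Section 3 introduces the singular
braids $\delta_D$. In Section 4 we state the divisibility theorem and deduce Theorem \ref{main} from
it. The divisibility theorem is proved in Section 5.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The braid group and the twists $t_D$}

Call a smoothly embedded closed disk $D\subset M$ {\it admissible} if $D\cap\PP$ consists of two
interior points of $D$. Two admissible disks are {\it isotopic} if some isotopy of $M$ which fixes
$\PP$ at all times carries one to the other. Let $\sigma_D\in B_n(M)$ be the positive half twist of
the two points of $D\cap\PP$ inside $D$, the other strings being vertical, and put $t_D=\sigma_D^2$.

Let $\Mod(M,\PP)$ be the group of isotopy classes of orientation-preserving diffeomorphisms of the
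pair $(M,\PP)$. By isotopy extension, every braid $\alpha$ is {\it traced} by an isotopy
$(h_s)_{0\le s\le1}$ of $M$ with $h_0=\Id$, in the sense that its strings are the paths
$s\mapsto(h_s(P_i),s)$. Sending $\alpha$ to the class of $h_1^{-1}$ defines the usual homomorphism
$$
\pi: B_n(M)\to\Mod(M,\PP)
$$
(see \cite{Bir1}). We do not need $\pi$ to be injective. The braid $t_D$ is traced by a full rotation
of the inside of $D$ which dies out along a collar of $\partial D$. Hence, with the appropriate
convention on the direction of twisting, $\pi(t_D)$ is the Dehn twist about $\partial D$.

By a {\it curve} we mean the isotopy class of a simple closed curve in $M\setminus\PP$ which bounds no
disk containing fewer than two points of $\PP$. The boundary of an admissible disk is a curve, because
its other side has positive genus. We write $I(a,b)$ for the geometric intersection number of two
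curves, and $T_a$ for the Dehn twist about $a$. The next lemma is classical; see \cite{FM},
Section 1.3 for (1) and Proposition 3.4 for (2). The inequality comes from \cite{FLP}, and is also
recorded in \cite{HT}, Lemma 2.1.

\begin{lemma}\label{curves}
Let $a$ be a curve.

\smallskip
(1) There is a curve $x$ such that $I(a,x)>0$.

\smallskip
(2) For all curves $x,y$ and all $k\in\Z$, we have
$I(T_a^k(x),y)\ge |k|\,I(a,x)\,I(a,y)-I(x,y)$. \qed
\end{lemma}

\begin{prop}\label{twists}
Let $D$ and $E$ be admissible disks.

\smallskip
(1) The element $t_D$ has infinite order.

\smallskip
(2) If $D\cap E=\emptyset$, then $t_D,t_E$ form a basis of a free abelian group of rank $2$.

\smallskip
(3) If $E$ is isotopic neither to $D$ nor to a disk disjoint from $D$, then $t_D,t_E$ form a basis of
a free group of rank $2$.
\end{prop}

\begin{proof}
Let $a$ and $b$ be the curves represented by $\partial D$ and $\partial E$.

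\smallskip
(1) Choose $x$ with $I(a,x)>0$. For $k\ne0$, Lemma \ref{curves} gives
$I(T_a^k(x),x)\ge|k|\,I(a,x)^2>0$, so $\pi(t_D^k)=T_a^k\neq1$.

\smallskip
(2) The braids $t_D$ and $t_E$ take place in disjoint cylinders, so they commute. Suppose that
$t_D^p\,t_E^q=1$. Deleting the two strings based in $E$ gives $t_D^p=1$ in $B_{n-2}(M)$. By (1),
applied to $n-2$ strings, we have $p=0$. Then $q=0$, again by (1).

\smallskip
(3) Suppose that $I(a,b)=0$. After an isotopy of $E$, the two boundaries are disjoint. The disks are
not disjoint, so one contains the boundary of the other, say $\partial E\subset D$. The disk bounded
by $\partial E$ in $D$ is $E$, since the other side of $\partial E$ has positive genus. As $D$ and $E$
both contain two points of $\PP$, the annulus between their boundaries contains none. Thus $E$ is
isotopic to $D$, contrary to the hypothesis. So $I(a,b)\ne0$. Since $\partial D$ separates $M$, the
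number $I(a,b)$ is even, and therefore $I(a,b)\ge2$.

Consider the sets of curves
$$
X_a=\{x\ ;\ I(x,a)<I(x,b)\}\,,\qquad X_b=\{x\ ;\ I(x,b)<I(x,a)\}\,.
$$
They are disjoint, and contain $a$ and $b$ respectively. For $x\in X_b$ and $k\ne0$,
Lemma \ref{curves} gives
$$
I(T_a^k(x),b)\ \ge\ 2I(x,a)-I(x,b)\ >\ I(x,a)\ =\ I(T_a^k(x),a)\,.
$$
Hence $T_a^k(X_b)\subset X_a$ and, by symmetry, $T_b^k(X_a)\subset X_b$. Any non-empty reduced word in
$T_a,T_b$ is conjugate to a reduced word which begins and ends with a non-zero power of $T_a$. The
latter sends $X_b$ into $X_a$, so it is not the identity. Thus $\pi(t_D)$ and $\pi(t_E)$ satisfy no
non-trivial relation, and neither do $t_D$ and $t_E$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The singular braids $\delta_D$}

Let $D$ be an admissible disk. The singular braids of $D$ on two strings are the products
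$\tau^q\sigma^p$, with $q\in\N$ and $p\in\Z$, where $\sigma$ is the positive half twist and $\tau$ is
the singular crossing (see \cite{Bir2}). Among them, $\tau$ is the only one of order $1$ whose positive
and negative resolutions are $\sigma$ and $\sigma^{-1}$. So $\tau$, like $\sigma$, depends only on the
oriented pair $(D,D\cap\PP)$. Adding vertical strings to $\tau$ gives an element
$\tau_D\in SB_n(M)$. We put $\delta_D=\tau_D\sigma_D$, so that
$$
\eta(\delta_D)=(\sigma_D-\sigma_D^{-1})\,\sigma_D=t_D-1\,.
$$
By construction, if $h$ is an orientation-preserving diffeomorphism of $(M,\PP)$, then $h\times\Id$
carries $\delta_D$ to $\delta_{h(D)}$.

\begin{prop}\label{delta}
(1) If $D$ and $E$ are isotopic admissible disks, then $\delta_D=\delta_E$, and hence $t_D=t_E$.

\smallskip
(2) If $D$ and $E$ are disjoint admissible disks, then $\delta_D\delta_E=\delta_E\delta_D$.

\smallskip
(3) Every singular braid $\gamma$ of order $d\ge1$ can be written as $\gamma=\delta_D\gamma_1$, where
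$D$ is an admissible disk and $\gamma_1$ has order $d-1$.
\end{prop}

\begin{proof}
Let $\alpha$ be a braid traced by an isotopy $(h_s)$. For $s\in[0,1]$, cut $\alpha$ at height $s$,
insert there the image of $\delta_D$ under $h_s\times\Id$, and rescale the height. As $s$ goes from $0$
to $1$, we obtain an isotopy of singular braids, which shows that
$$
\delta_D\,\alpha=\alpha\,\delta_{h_1(D)}\,.\leqno(*)
$$

(1) Apply $(*)$ to an isotopy which fixes $\PP$ and carries $D$ to $E$. In this case $\alpha=1$.

\smallskip
(2) The two factors take place in the disjoint cylinders $D\times[0,1]$ and $E\times[0,1]$, so they
slide past each other.

\smallskip
(3) The monoid $SB_n(M)$ is generated by $B_n(M)$ and the singular crossings $\tau_E$, as one sees by
placing the singular points at distinct heights (see \cite{Gm2}). Since $\tau_E=\delta_E\sigma_E^{-1}$,
we can write $\gamma=\alpha\,\delta_E\,\gamma'$ with $\alpha\in B_n(M)$ and $\gamma'$ of order $d-1$.
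Let $(h_s)$ trace $\alpha$, and let $D=h_1^{-1}(E)$. Then $(*)$ gives
$\gamma=\delta_D\,\alpha\gamma'$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A divisibility theorem}

Write $R=\Z[B_n(M)]$. In this section we reduce Theorem \ref{main} to the following statement.

\begin{thm}\label{div}
Let $D$ be an admissible disk, and let $\gamma\in SB_n(M)$. If $\eta(\gamma)\in(t_D-1)R$, then
$\gamma\in\delta_D\,SB_n(M)$.
\end{thm}

The next lemma serves both in the reduction and in the proof of Theorem \ref{div}.

\begin{lemma}\label{cancel}
For every admissible disk $D$, left multiplication by $t_D-1$ is injective on $R$. Moreover,
$\eta(\gamma)\neq0$ for all $\gamma\in SB_n(M)$.
\end{lemma}

\begin{proof}
If $t_Dx=x$, then the support of $x$ is a finite set invariant under left multiplication by $t_D$. As
$t_D$ has infinite order, this set is empty. This proves the first assertion. The second follows from
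the first by induction on the order of $\gamma$, using Proposition \ref{delta}(3).
\end{proof}

\begin{proof}[Proof that Theorem \ref{div} implies Theorem \ref{main}]
Let $\gamma,\gamma'\in SB_n(M)$ satisfy $\eta(\gamma)=\eta(\gamma')$. We show that $\gamma=\gamma'$ by
induction on the sum of their orders. If both orders are $0$, this holds because $\eta$ is the identity
on $B_n(M)$. Otherwise, by symmetry and Proposition \ref{delta}(3), we may suppose that
$\gamma=\delta_D\gamma_1$. Then $\eta(\gamma')=(t_D-1)\,\eta(\gamma_1)$, so Theorem \ref{div} gives
$\gamma'=\delta_D\gamma_1'$ for some $\gamma_1'\in SB_n(M)$. Now
$$
(t_D-1)\,\eta(\gamma_1)=(t_D-1)\,\eta(\gamma_1')\,,
$$
whence $\eta(\gamma_1)=\eta(\gamma_1')$ by Lemma \ref{cancel}. By induction $\gamma_1=\gamma_1'$, and so
$\gamma=\gamma'$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{div}}

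We need one elementary lemma on group rings. Its second part is the well-known freeness of the
augmentation ideal of a free group (see \cite{Fox}).

\begin{lemma}\label{ring}
Let $G$ be a group, let $u,v\in G$, and let $x,y\in\Z[G]$ satisfy $(u-1)x=(v-1)y$.

\smallskip
(1) If $u,v$ form a basis of a free abelian group of rank $2$, then $x\in(v-1)\Z[G]$.

\smallskip
(2) If $u,v$ form a basis of a free group of rank $2$, then $x=0$.
\end{lemma}

\begin{proof}
Let $H$ be the subgroup generated by $u$ and $v$. As a left $\Z[H]$-module, $\Z[G]$ is a direct sum of
copies of $\Z[H]$, one for each right coset of $H$. Working in each summand separately, we may assume
that $G=H$.

\smallskip
(1) Here $\Z[G]=\Z[u^{\pm1},v^{\pm1}]$. Setting $v=1$ gives $(u-1)\,x(u,1)=0$ in the domain
$\Z[u^{\pm1}]$. Hence $x(u,1)=0$, that is, $v-1$ divides $x$.

\smallskip
(2) Consider the Cayley graph of $G$ which has, for each $w\in G$, an edge $e_w$ from $w$ to $uw$ and an
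edge $f_w$ from $w$ to $vw$. This graph is a tree. Write $x=\sum x_w w$ and $y=\sum y_w w$. The finite
$1$-chain $\sum x_we_w-\sum y_wf_w$ has boundary $(u-1)x-(v-1)y=0$. A tree carries no non-zero
$1$-cycle, so $x=y=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{div}]
Let $\eta(\gamma)=(t_D-1)y$ with $y\in R$. We argue by induction on the order of $\gamma$. The
coefficients of $(t_D-1)y$ add up to $0$, so $\gamma$ cannot have order $0$. By
Proposition \ref{delta}(3) we have $\gamma=\delta_E\gamma_1$ for some admissible disk $E$, and
$$
(t_E-1)\,\eta(\gamma_1)=(t_D-1)\,y\,.
$$
Since $\eta(\gamma_1)\neq0$ by Lemma \ref{cancel}, Lemma \ref{ring}(2) shows that $t_E,t_D$ do not form
a basis of a free group of rank $2$. By Proposition \ref{twists}(3), the disk $E$ is therefore isotopic
to $D$ or to a disk disjoint from $D$. By Proposition \ref{delta}(1), we may assume that $E=D$ or
$E\cap D=\emptyset$.

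If $E=D$, we are done. If $E\cap D=\emptyset$, then Proposition \ref{twists}(2) and
Lemma \ref{ring}(1) give $\eta(\gamma_1)\in(t_D-1)R$. By induction, $\gamma_1=\delta_D\gamma_2$ for some
$\gamma_2\in SB_n(M)$, and Proposition \ref{delta}(2) yields
\[
\gamma=\delta_E\,\delta_D\,\gamma_2=\delta_D\,\delta_E\,\gamma_2\,.\qedhere
\]
\end{proof}

\paragraph{Remark.}
The genus of $M$ was used only to ensure that the boundary of an admissible disk is an essential curve
which bounds no other disk. Both properties also hold when $M$ is itself a disk and $n\ge3$. When $M$
is a disk and $n=2$, all admissible disks are isotopic and $t_D$ has infinite order in $B_2\simeq\Z$, so
Proposition \ref{twists} remains true. The same argument therefore proves Birman's original
conjecture, which is the main theorem of \cite{Par1}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
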